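\documentclass[a4paper,oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}

\begin{document}
\title{Velocity-aided Attitude Estimation with a Biased IMU}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies the estimation of the attitude of an accelerated rigid body from its body-frame velocity and from an inertial measurement unit (IMU) whose gyrometer and accelerometer both have unknown constant biases. The magnetometer may be present or absent. We construct a finite-dimensional observer with locally Lipschitz dynamics. For every bounded motion, every initial state and all positive gains, its asymptotic errors on the biases and on the unconstrained tilt estimate are no larger than the ambiguity left by the measurements. When the biases lie in a known compact set, convergence is exponential and robust under a condition which is also necessary, whatever the estimator. The estimates constrained to $\Sph$ and $SO(3)$ then converge from all initial values outside one point and one projective plane, respectively. With a magnetometer and a gyrometer bias only, the condition fails exactly on a family of cycloids. In particular, no excitation is needed if the bound on the bias times the bound on the speed is less than the component of gravity orthogonal to the magnetic field, and this constant is optimal.
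\end{abstract}
\maketitle

\section{Introduction}

An accelerometer indicates the vertical only when the body carrying it hardly accelerates. For drones and legged robots, the missing information can come from a measurement of the linear velocity in the sensor frame. When the IMU is unbiased, this problem is well understood. Hua, Martin and Hamel \cite{HMH} gave almost globally stable observers, and Martin et al.\ \cite{MSHH} obtained global exponential stability by dropping the norm constraints. Benallegue, Benallegue, Cisneros and Chitour \cite{BBCC} combined the two advantages in a two-step observer, in which a linear filter feeds a complementary filter on $\Sph$ or $SO(3)$. Cascades of this kind have since been used with other sensors, see for instance \cite{Pitot}.

These results rely on the gravity direction obeying a known linear equation. A gyrometer bias destroys this property, because it multiplies the unmeasured tilt. Global or semi-global results with biases are available when two directions are measured \cite{MS,CL}, with landmarks \cite{WT}, or with position or velocity measured in the world frame \cite{Grip,BT}. For aiding in the body frame, the closest results we know are those of Liu and Shen \cite{LS}, whose embedding method gives semi-global stability when input biases are estimated, and of Abi et al.\ \cite{Abi}, who estimate velocity, gravity and both biases from visual data with local exponential stability. Biases are left as future work in \cite{MSHH}. The 2026 tutorial \cite{Berkane} lists bias estimation with almost global convergence as an open problem for its framework of aided navigation.

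We solve this problem for the sensors of \cite{BBCC}. The starting point is that the first step of \cite{BBCC} can be modified so that it depends \emph{polynomially} on the assumed biases. Finitely many filters then run the observer for all bias values at once, and a convex flow selects a value compatible with the data. We obtain (i) a convergence theorem which assumes neither excitation nor a bound on the biases, (ii) a necessary and sufficient condition for robust exponential estimation, and (iii) explicit descriptions of the motions which satisfy it.

Several tools are borrowed. Filtering a regressor is classical in adaptive observers \cite{Kreis}, and other approaches to nonlinearly parameterized regressions are found in \cite{Ortega}. The convexification by moments is that of \cite{Lasserre}, and the projected flow is of the type studied in \cite{XW}. The necessity argument follows the pattern of \cite{SW}. Two-fold ambiguities of IMU biases were found, for the alignment of a non-translating IMU, in \cite{Wu}. The second steps are those of \cite{BBCC,Mahony}.

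\section{Problem statement}

\subsection{Frames and measurements}

Let $R\in SO(3)$ be the attitude, with $\dot R=RS(\omega)$ and $S(a)u=a\times u$. Let $v$ be the velocity in the sensor frame and $V=Rv$ the velocity in the world frame. A \emph{motion} is a Lipschitz function $(R,v)$ on $[0,\infty)$ with $v$ bounded. The measurements are
\begin{equation}
y_v=v,\quad y_g=\omega+b_*,\quad y_a=S(\omega)v+\dot v+g_0R^Te_z+c_*,\quad y_m=R^Tm .
\end{equation}
Here $g_0>0$, and $e_z$ and $m$ are known unit vectors along the vertical and the magnetic field, with $s_m=|e_z\times m|>0$. The constant $\theta_*=(b_*,c_*)$ is unknown and belongs to a known closed set $\Theta\subset\RR^6$. The choice $\Theta=\RR^6$ is allowed, and $\Theta=\{0\}$ is the setting of \cite{BBCC}.

The case without magnetometer is treated at the same time: one deletes every quantity and equation involving $m$, $y_m$, $x_3$, $z_3$ or $\xi_3$.

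\subsection{State definition and dynamics}

The variables $x_1=v$, $x_2=R^Te_z$ (the tilt) and $x_3=R^Tm$ satisfy, for $\theta=(b,c)$ equal to $\theta_*$,
\begin{equation}\label{model}
\dot x_1=-S(y_g-b)x_1+y_a-c-g_0x_2,\qquad \dot x_i=-S(y_g-b)x_i\quad(i=2,3).
\end{equation}
A \emph{candidate} is a value $\theta\in\Theta$ together with a solution $x^\circ$ of \eqref{model} such that $|x_2^\circ|=|x_3^\circ|=1$ and $x_2^\circ\cdot x_3^\circ=e_z\cdot m$. Set $\tilde\theta=(\tilde b,\tilde c)=\theta-\theta_*$ and $z_i=R(x_i^\circ-x_i)$. Then
\begin{gather}
\dot z_1=R\tilde b\times(V+z_1)-R\tilde c-g_0z_2,\quad
\dot z_2=R\tilde b\times(e_z+z_2),\quad
\dot z_3=R\tilde b\times(m+z_3),\label{err}\\
|e_z+z_2|=|m+z_3|=1,\qquad (e_z+z_2)\cdot(m+z_3)=e_z\cdot m.\label{constr}
\end{gather}
On an interval $I$, the outputs of the candidate differ from the measurements by
\[
E(I)=\Big(\int_I|z_1|^2+|z_3|^2\Big)^{1/2}.
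\]

A \emph{limit motion} is a locally uniform limit on $(-\infty,0]$ of $(R,V)(t_n+\cdot)$, for some $t_n\to\infty$. Every such sequence has a convergent subsequence. A \emph{twin} of a limit motion is a value $\theta\in\Theta$ together with a solution of \eqref{err}--\eqref{constr} along it for which $z_1=z_3=0$. It is thus another explanation of exactly the same measurements. The \emph{ambiguities} of a motion are
\[
\Delta_\theta=\sup|\tilde\theta|,\qquad \Delta_2=\sup|z_2(0)|,
\]
the suprema being taken over all twins of all its limit motions. By \eqref{err}, $\Delta_\theta=0$ implies $\Delta_2=0$. For compact $\Theta$ we also consider the following uniform distinguishability condition.
\begin{itemize}
\item[(D)] There exist $T,\kappa>0$ such that $E([t,t+T])^2\ge\kappa|\tilde\theta|^2$ for every $t\ge0$ and every candidate on $[t,t+T]$.
\end{itemize}

\subsection{Basic facts and notation}

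Fix a gain $\alpha>0$ and set
\[
\D=\frac{d}{dt}+S(y_g)+\alpha I,\qquad A=\alpha I+S(b).
\]
Since $S(y_g)S(b)-S(b)S(y_g)=S(y_g\times b)$, we have
\begin{equation}\label{comm}
\D(Au)=A\D u+S(y_g\times b)u .
\end{equation}

Let $\nu(\theta)$ be the vector of monomials of degree at most $8$ in $\theta$. A polynomial $P$ of degree at most $8$ is identified with its vector of coefficients. We write $w[P]=\langle w,P\rangle$, componentwise if $P$ is vector-valued, so that $\nu(\theta)[P]=P(\theta)$. Let $\C$ be the closed convex hull of $\nu(\Theta)$ and let $\Pi$ be the Euclidean projection onto $\C$, which is $1$-Lipschitz. If $w\in\C$, then $w[1]=1$, and $w[P]\ge0$ whenever $P\ge0$ on $\Theta$.

The letter $K$ denotes constants which do not depend on time and may change from line to line.

\section{Tilt estimation}

\subsection{Two-step observer}

The states $\eta,\xi_1,\xi_3$ of the filter are $\RR^3$-valued polynomials in $\theta=(b,c)$, of degrees at most $2,2,1$. They evolve by
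\begin{equation}\label{filter}
\begin{cases}
\D\eta=A(Ay_v+y_a-c)+S(y_g\times b)y_v,\\
\D\xi_1=2Ay_v+y_a-c-\eta,\\
\D\xi_3=Ay_m .
\end{cases}
\end{equation}
The operator $\D$ does not involve $\theta$. Hence \eqref{filter} is a finite, exponentially stable linear system for the coefficients. The tilt corresponding to the value $\theta$ is
\[
X=(\eta-Ay_v)/g_0,
\]
and the residual $r=(r_1,r_2,r_3,r_4)$ is given by
\[
r_1=\xi_1-y_v,\quad r_2=|X|^2-1,\quad r_3=\xi_3-y_m,\quad r_4=X\cdot y_m-e_z\cdot m .
\]
The polynomial $|r|^2$ has degree at most $8$. With positive gains $\lambda,h,k$, the first step is completed by
\begin{equation}\label{flow}
\begin{gathered}
\dot J=\lambda(|r|^2-J),\qquad \dot w=k(p-w),\qquad p=\Pi(w-hJ),\\
\hat\theta=(\hat b,\hat c)=w[\theta],\qquad \hat x_2'=w[X].
\end{gathered}
\end{equation}
The state space is defined by $w\in\C$ and $J\ge0$ on $\Theta$, and it is forward invariant. The second step, with $\gamma>0$ and $\hat x_2\in\Sph$, is
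\begin{equation}\label{second}
\dot{\hat x}_2=-S\big(y_g-\hat b-\gamma S(\hat x_2)\hat x_2'\big)\hat x_2 .
\end{equation}

\begin{thm}\label{th1}
For every motion, every closed $\Theta$, all positive gains and every initial state, the solution of \eqref{filter}--\eqref{flow} is bounded and verifies the following.
\begin{enumerate}
\item $\limsup_{t\to\infty}|\hat\theta-\theta_*|\le\Delta_\theta$ and $\limsup_{t\to\infty}|\hat x_2'-x_2|\le\Delta_2$.
\item If $\Delta_2=0$, then $\hat x_2-x_2\to0$ for all $\hat x_2(0)\in\Sph$, with at most one exception.
\end{enumerate}
\end{thm}

The proof is given in Section \ref{pf1}. A limit motion and its twin produce the same data, so any estimator errs on one of the two by at least half of their distance. Note also that the tilt can converge when the biases cannot be identified.

\subsection{Exponential convergence and its converse}

For an observer started at time $t_0$, let $\mathcal E_0$ be the norm at $t_0$ of
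\[
\big(\eta(\theta_*)-g_0x_2-A(\theta_*)x_1,\ \ \xi_1(\theta_*)-x_1,\ \ \xi_3(\theta_*)-x_3,\ \ J(\theta_*)^{1/2},\ \ w-\nu(\theta_*)\big).
\]
Let $n(t)$ denote measurable errors added to the four measurements. The estimate we look for is
\begin{equation}\label{iss}
|\hat\theta(t)-\theta_*|^2\le Ke^{-\varrho(t-t_0)}\mathcal E_0^2+K\int_{t_0}^te^{-\varrho(t-s)}|n(s)|^2\,ds
\qquad(t\ge t_0\ge0,\ |n|\le1).
\end{equation}

To state a converse, call \emph{estimator} any rule which computes $\hat\theta(t)$ from the measurements on $[t_0,t]$ and from a prior, the prior being the value $(x^\circ(t_0),\theta)$ of a candidate. An estimator is \emph{exact} if it returns $\theta$ when $y_v,y_m$ are the outputs of the solution of \eqref{model} issued from the prior. It is \emph{robust along a motion} if, for some $K,\varrho>0$, it satisfies \eqref{iss} with $\mathcal E_0$ replaced by $|z(t_0)|+|\tilde\theta|$, for all priors with $|z_1(t_0)|\le1$.

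\begin{thm}\label{th2}
Let $\Theta$ be compact and fix a motion.
\begin{enumerate}
\item Assume \textup{(D)}. For all positive gains there is $\varrho>0$ such that \eqref{iss} holds, with $K$ uniform on bounded sets of initial states. The same bound, with the additional term $K|n(t)|^2$, holds for $|\hat x_2'-x_2|^2$.
\item Assume \textup{(D)} and $n=0$. Then $\hat x_2-x_2\to0$ exponentially for all $\hat x_2(t_0)$ with at most one exception, and the zero error is locally exponentially stable. The rates in items 1 and 2 can be made arbitrarily large by a choice of the gains.
\item An estimator which is exact and robust along the motion exists if and only if \textup{(D)} holds.
\end{enumerate}
\end{thm}

The proof is given in Section \ref{pf2}.

\begin{rem}
For $\Theta=\{0\}$, condition (D) holds for every motion. With $\hat x_1=\eta(0)/\alpha$ one finds $\hat x_2'=-\frac{\alpha}{g_0}(y_v-\hat x_1)$ and $\dot{\hat x}_1=-S(y_g)\hat x_1+y_a-g_0\hat x_2'$. We then recover the first-order observer of \cite{BBCC} and its almost global and local exponential stability \cite[Theorem 1]{BBCC}.
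\end{rem}

\begin{rem}
The right-hand side of \eqref{filter} is affine in $(b,c,bb^T,b\times c)$, so one could treat these as independent unknowns in a Kalman filter. This asks for more excitation than (D). At rest, for example, $bb^T$ does not appear at all. The set $\C$ retains the algebraic relations between the unknowns.
\end{rem}

\subsection{Motions which satisfy the condition}

Let $B_\beta=\{(b,0):|b|\le\beta\}$, with $\beta>0$, and let $\bar v=\limsup_{t\to\infty}|v|$.

\begin{thm}\label{th3}
Let $\Theta$ be compact. In items 1 to 3 the magnetometer is present, and in item 4 it is absent.
\begin{enumerate}
\item Let $\Theta\subset\RR^3\times\{0\}$. Then \textup{(D)} is equivalent to $\Delta_\theta=0$. It fails if and only if some limit motion verifies, for constants $\Omega\ne0$ and $\varphi$,
\begin{equation}\label{cycloid}
\begin{gathered}
R^Tm\ \text{is constant},\qquad (b_*+\Omega R^Tm,0)\in\Theta,\\
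\Omega\,m\times V(t)=g_0\big(e^{(\Omega t+\varphi)S(m)}e_z-e_z\big).
\end{gathered}
\end{equation}
In particular, \textup{(D)} holds if $\operatorname{ess\,lim\,sup}_{t\to\infty}|\dot V|<g_0s_m$.
\item Let $\Theta=B_\beta$. Then \textup{(D)} holds for every motion with
\begin{equation}\label{sharp}
\beta\,\bar v<g_0\,|e_z\times m| .
\end{equation}
This is optimal. There are two motions with biases in $B_\beta$ and $\beta\sup|v|=g_0s_m$ which give the same measurements, and whose tilts are periodically at distance $2s_m$.
\item With both biases, \textup{(D)} holds unless, in some limit motion, a nonzero body-fixed vector is constant in the world frame and is parallel or orthogonal to $m$.
\item With both biases, \textup{(D)} holds if the vector $\phi\in\RR^{16}$ formed by the distinct entries of $1,\ v,\ vv^T,\ x_2,\ v\times x_2$ is persistently exciting, that is, $\int_t^{t+T}\phi\phi^T\ge\kappa I$ for some $T,\kappa>0$ and all $t$. For $\Theta=B_\beta$ and any motion, $\Delta_2\le2\beta\bar v/g_0$.
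\end{enumerate}
\end{thm}

The proof is given in Section \ref{pf3}. In \eqref{cycloid}, the projection of the path on the plane orthogonal to $m$ is a cycloid. For $\beta=0.01$ rad/s and $s_m=1/2$, condition \eqref{sharp} covers all motions slower than $490$ m/s, including rest. By item 3, a steady turn about the vertical determines both biases if $e_z\cdot m\ne0$, whatever the translation. The sixteen functions of item 4 are linearly independent on $\RR^3\times\Sph$, so a periodic motion through sixteen suitable points satisfies its hypothesis.

\subsection{Replacing the projection by a line search}

Computing $\Pi$ is a convex problem, but a large one. In the setting of \eqref{sharp} it can be avoided. Take $\Theta=B_\beta$, so that $J$ is a polynomial in $b$ with $165$ coefficients, and add the quadratic polynomial $J_3$ defined by
\[
\dot J_3=\lambda(|r_3|^2-J_3),\qquad J_3(0)=0 .
\]
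Let $L(t)$ be the line on which the derivatives of $J_3$ vanish along two orthonormal leading eigenvectors of its Hessian. Let $\hat b(t)$ minimize $J$ on $L(t)\cap\{|b|\le\beta\}$. Ties are broken measurably, and $\hat b=0$ if this set is empty or $L$ is not a line. Put $\hat x_2'=X(\hat b)$. This requires a $3\times3$ eigendecomposition and the real roots of one polynomial of degree at most $7$.

\begin{prop}\label{line}
Assume that the magnetometer is present, that $|b_*|<\beta$ and that \textup{(D)} holds, as it does under \eqref{sharp}. Then $\hat b-b_*$ and $\hat x_2'-x_2$ tend to zero exponentially from every initial state. So does $\hat x_2-x_2$, except for at most one value of $\hat x_2(0)$.
\end{prop}

The proof is given in Section \ref{pfline}. Here $\hat b$ may jump, but $\hat x_2$ remains Lipschitz in time.

\section{Attitude estimation observer}

\subsection{Design of the attitude observer}

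When the magnetometer is present, the first step can feed the complementary filter of \cite{Mahony}. For $\rho_1,\rho_2>0$, set
\begin{equation}\label{att}
\dot{\hat R}=\hat RS(y_g-\hat b-\sigma),\qquad
\sigma=\rho_1S(\hat R^Te_z)\hat x_2'+\rho_2S(\hat R^Tm)y_m .
\end{equation}
For $\Theta=\{0\}$ this is the invariant observer of \cite{BBCC}.

\subsection{Stability analysis}

By a projective plane we mean the set of rotations whose quaternions lie in a given hyperplane of $\RR^4$. It is closed and has measure zero in $SO(3)$.

\begin{thm}\label{th4}
Assume $\Delta_\theta=0$ and fix any initial state of the first step.
\begin{enumerate}
\item One has $R\hat R^T\to I$ for every $\hat R(0)$ outside a projective plane.
\item If $\Theta$ is compact and \textup{(D)} holds, this convergence is exponential and the zero error is locally exponentially stable.
\end{enumerate}
Exponential convergence outside a projective plane also holds with the estimates of Proposition \ref{line}.
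\end{thm}

The proof is given in Section \ref{pf4}.

\section{Conclusion}

The almost global guarantees of two-step velocity-aided observers persist with unknown gyrometer and accelerometer biases. Exponential convergence holds under a condition that no exact and robust estimator can avoid. With a magnetometer and a gyrometer bias only, this condition requires no excitation up to the sharp threshold \eqref{sharp}.

The results are theoretical, and no simulation is reported. Outside the setting of Proposition \ref{line}, we make no claim that the observer is cheap to compute. We have not treated the higher-order filters of \cite{BBCC}, nor its additional gain which tunes the influence of the magnetometer.

\section{Appendix}

\subsection{Preliminary lemmas}

In terms of $\D$, the model \eqref{model} reads
\[
\D x_1=Ax_1+y_a-c-g_0x_2,\qquad \D x_i=Ax_i\quad(i=2,3).
\]
At $\theta=\theta_*$, identity \eqref{comm} shows that $g_0x_2+Ax_1$ solves the first equation of \eqref{filter}. Therefore, at $\theta_*$,
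\begin{equation}\label{true}
\D(X-x_2)=0,\qquad \D r_1=-g_0(X-x_2),\qquad \D r_3=0 .
\end{equation}
The coefficients of $\eta,\xi_1,\xi_3,J$ are bounded and Lipschitz in time. Since $S(y_g)$ is skew-symmetric, \eqref{true} gives, for every $\varrho<\min(\alpha,\lambda)$,
\begin{equation}\label{decay}
|X(\theta_*)-x_2|^2+|r(\theta_*)|^2+J(\theta_*)\le K\mathcal E_0^2e^{-\varrho(t-t_0)},
\end{equation}
with $K$ uniform on bounded sets of initial states.

Next let $w_*=\nu(\theta_*)$ and $U=|w-w_*|^2$. The characterization of the projection gives $\langle p-w,p-w_*\rangle\le h\langle J,w_*-p\rangle$. Hence
\begin{equation}\label{lyap}
\dot U\le-2k|p-w|^2-2kh\,p[J]+2kh\,J(\theta_*).
\end{equation}
This inequality holds whatever signals drive the observer.

\begin{lem}\label{shadow}
Let $I$ be an interval of length $T$, and let $\theta\in\Theta$ with $|\theta|\le\rho$. There is a candidate on $I$, with this value of $\theta$, such that
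\[
E(I)+\|x_2^\circ-X(\theta)\|_{L^2(I)}\le K\|r(\theta)\|_{L^2(I)} .
\]
The constant depends on $T$, $\rho$, $\alpha$ and the motion, but not on the position of $I$ or on the state of the filter.
\end{lem}

\begin{proof}
Evaluate all polynomials at $\theta$ and set $\zeta=(\eta-A\xi_1)/g_0=X-Ar_1/g_0$. From \eqref{filter} and \eqref{comm},
\begin{align*}
(\D-A)\xi_1&=y_a-c-g_0\zeta-2Ar_1,\\
g_0(\D-A)\zeta&=\big(A^2-S(y_g\times b)\big)r_1,\\
(\D-A)\xi_3&=-Ar_3 .
\end{align*}
Since $\D-A=\frac d{dt}+S(y_g-b)$, this is \eqref{model} for $(\xi_1,\zeta,\xi_3)$, with a forcing term bounded by $K|r|$. Let $x^\circ$ be the solution of \eqref{model} with the same value at the beginning of $I$, and let $\epsilon=\|r\|_{L^2(I)}$. By variation of constants, $x_1^\circ-y_v$, $x_2^\circ-X$ and $x_3^\circ-y_m$ are $O(\epsilon)$ in $L^2(I)$.

It remains to enforce the constraints. The norms $|x_2^\circ|$ and $|x_3^\circ|$ are constant in time, and
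\[
\big||x_2^\circ|-1\big|\le|x_2^\circ-X|+|r_2|,\qquad \big||x_3^\circ|-1\big|\le|x_3^\circ-y_m| .
\]
So replacing the two initial values by nearest unit vectors changes $x^\circ$ by $O(\epsilon)$. After this change, the constant
\[
x_2^\circ\cdot x_3^\circ-e_z\cdot m=(x_2^\circ-X)\cdot y_m+x_2^\circ\cdot(x_3^\circ-y_m)+r_4
\]
is $O(\epsilon)$. As $|e_z\cdot m|<1$, we have $|\arccos s-\arccos(e_z\cdot m)|\le K|s-e_z\cdot m|$ on $[-1,1]$. A rotation of the initial value of $x_3^\circ$ by an angle $O(\epsilon)$ thus gives a candidate.
\end{proof}

For bounded $\tilde\theta$, the norms $|z_1|$ and $|z_3|$ of any candidate are Lipschitz with a uniform constant, because $R\tilde b\times z_1$ is orthogonal to $z_1$. We use this fact twice below.

\begin{lem}\label{affine}
If $\Theta$ is compact, every candidate satisfies $|z(t)|\le K\big(|\tilde\theta|+E([t,t+1])\big)$.
\end{lem}

\begin{proof}
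Write $E=E([t,t+1])$. On $[t,t+1]$, $z_2$ and $z_3$ vary by at most $|\tilde b|$, which gives the bound on $z_3(t)$. Integrating the first equation of \eqref{err} gives
\[
z_1(t+s)=z_1(t)-g_0s\,z_2(t)+O(|\tilde\theta|+E),\qquad 0\le s\le1 .
\]
The $L^2(0,1)$ norm of an affine function controls its two coefficients, and the claim follows.
\end{proof}

\begin{lem}\label{limit}
Let $\Theta$ be compact. If \textup{(D)} holds, then $\Delta_\theta=0$. If \textup{(D)} fails, there exist a limit motion, a number $\ell\ge0$, a unit vector $(d,f)\in\RR^6$ with $\theta_*+\ell(d,f)\in\Theta$, and a function $u$ on $(-\infty,0]$ such that
\begin{gather}
g_0u=Rd\times V-Rf,\qquad \dot u=Rd\times(e_z+\ell u),\qquad 2e_z\cdot u+\ell|u|^2=0,\label{lim1}\\
Rd\times m=0,\qquad m\cdot u=0 .\label{lim2}
\end{gather}
Moreover $f=0$ if $\Theta\subset\RR^3\times\{0\}$.
\end{lem}

\begin{proof}
Assume (D), and take a twin of the limit motion defined by times $t_n$. Solve \eqref{err} on $[t_n-T,t_n]$, starting from the value of the twin at time $-T$. The coefficients converge uniformly, so $E([t_n-T,t_n])\to0$, and (D) forces $\tilde\theta=0$.

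If (D) fails, there are candidates on intervals $[t_n-n,t_n]\subset[0,\infty)$ with $E^2<\ell_n^2/n$, where $\ell_n=|\tilde\theta_n|>0$. By Lemma \ref{affine}, $z/\ell_n$ is bounded at time $t_n-1$. By \eqref{err} divided by $\ell_n$, it is then bounded and equi-Lipschitz on $[t_n-T,t_n]$ for each fixed $T$. Extract a subsequence along which $\ell_n\to\ell$, $\tilde\theta_n/\ell_n\to(d,f)$, and the shifts by $t_n$ of $R$, $V$ and $z/\ell_n$ converge locally uniformly. The limit of $z/\ell_n$ has the form $(0,u,0)$. Dividing \eqref{err} and \eqref{constr} by $\ell_n$ and passing to the limit, in integral form for \eqref{err}, gives \eqref{lim1} and \eqref{lim2}.
\end{proof}

\begin{lem}\label{scalar}
Let $\chi$ be locally absolutely continuous with values in $[0,1]$, and suppose that
\[
\dot\chi\ge a\chi(1-\chi)-\epsilon(t)\sqrt{\chi(1-\chi)},\qquad a>0,\quad 0\le\epsilon(t)\to0 .
\]
Then $\chi\to0$ or $\chi\to1$. If $\chi(t_1)\ge1/2$ and $\epsilon\le a/4$ on $[t_1,\infty)$, then on this interval
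\begin{equation}\label{scal}
\frac d{dt}(1-\chi)\le-\frac a4(1-\chi)+\frac{\epsilon^2}{a}.
\end{equation}
\end{lem}

\begin{proof}
Fix $0<\vartheta<1/2$. For large $t$, $\dot\chi$ is bounded below by a positive constant whenever $\chi\in[\vartheta,1-\vartheta]$. So $\limsup\chi>\vartheta$ implies $\liminf\chi\ge1-\vartheta$, which proves the first claim. Under the second hypothesis, $\dot\chi>0$ near the level $1/2$, so $\chi$ stays at least $1/2$. Then \eqref{scal} follows from $\epsilon\sqrt{1-\chi}\le\frac a4(1-\chi)+\epsilon^2/a$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}\label{pf1}

1) By \eqref{decay}, $J(\theta_*)$ is integrable in time. Since $p[J]\ge0$, inequality \eqref{lyap} shows that $w$ is bounded and that $|p-w|^2$ and $p[J]$ are integrable. The functions $J$, $w$ and $p$ are bounded and Lipschitz. Barbalat's lemma gives $p-w\to0$ and $p[J]\to0$, hence
\begin{equation}\label{wJ}
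w[J]\to0 .
\end{equation}

Let $F_t(\theta)$ be one of the three polynomials
\[
\theta-\theta_*,\qquad X(t,\theta)-x_2(t),\qquad (b-b_*)\times x_2(t).
\]
Let $\Delta$ be respectively $\Delta_\theta$, $\Delta_2$, or the supremum of $|R(0)\tilde b\times e_z|$ over all twins of all limit motions. We show that $\limsup|w[F_t]|\le\Delta$, and may assume $\Delta<\infty$.

Consider sequences $t_n\to\infty$ and $\theta_n\to\theta$ in $\Theta$ with $J(t_n,\theta_n)\to0$. We claim that
\begin{equation}\label{claim}
\limsup|F_{t_n}(\theta_n)|\le\Delta .
\end{equation}
For $t\ge T$ one has
\begin{equation}\label{window}
J(t,\theta)\ge\lambda e^{-\lambda T}\|r(\theta)\|^2_{L^2(t-T,t)}\qquad(\theta\in\Theta).
\end{equation}
Choose $T_n\to\infty$ slowly enough. Lemma \ref{shadow} then provides candidates with value $\theta_n$ on $[t_n-T_n,t_n]$ for which $|z_1|$, $|z_3|$ and $|x_2^\circ-X(\theta_n)|$ tend to zero in $L^2$. These three functions are equi-Lipschitz, so they tend to zero uniformly. By \eqref{err} and the Arzel\`a--Ascoli theorem, every subsequence has a further subsequence along which the shifted motion and candidates converge to a limit motion and a twin. Along it, the three possible values of $|F_{t_n}(\theta_n)|$ tend to $|\tilde\theta|$, $|z_2(0)|$ and $|R(0)\tilde b\times e_z|$. This proves \eqref{claim}.

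Fix $\rho\ge1$ and $\epsilon>0$. By \eqref{claim} and compactness, there is $\epsilon'>0$ such that, for all large $t$ and all $\theta\in\Theta$ with $|\theta|\le\rho$, the inequality $J(t,\theta)\le\epsilon'$ implies $|F_t(\theta)|\le\Delta+\epsilon$. Also $|F_t(\theta)|\le K(1+|\theta|^2)$. Consequently, for large $t$ and all $\theta\in\Theta$,
\[
|F_t(\theta)|\le\Delta+\epsilon+K_{\rho,\epsilon}\,J(t,\theta)+2K\rho^{-6}|\theta|^8,
\]
where $K$ does not depend on $\rho$ or $\epsilon$. The right-hand side is a polynomial of degree at most $8$, and it dominates the scalar product of $F_t$ with any unit vector. Applying $w\in\C$ and using \eqref{wJ}, we get
\[
\limsup|w[F_t]|\le\Delta+\epsilon+2K\rho^{-6}\sup_t w[|\theta|^8].
\]
Let $\rho\to\infty$ and $\epsilon\to0$. The first two choices of $F_t$ give item 1.

2) A shift of a limit motion towards the past is again a limit motion. So $\Delta_2=0$ means that $z_2\equiv0$ for every twin, and then $R\tilde b\times e_z\equiv0$ by \eqref{err}. The third choice of $F_t$ gives $(\hat b-b_*)\times x_2\to0$. Set $u=R\hat x_2$ and $\bar x=R\hat x_2'$, so that $\bar x\to e_z$ and
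\[
\dot u=R(\hat b-b_*)\times u+\gamma\big(\bar x-(\bar x\cdot u)u\big).
\]
The function $\chi=(1+e_z\cdot u)/2$ satisfies the hypothesis of Lemma \ref{scalar} with
\begin{equation}\label{eps}
a=2\gamma,\qquad \epsilon=|(\hat b-b_*)\times x_2|+\gamma|\hat x_2'-x_2| .
\end{equation}
Hence $u\to e_z$ or $u\to-e_z$. Two solutions $u_1,u_2$ verify
\[
\frac d{dt}(1-u_1\cdot u_2)=-\gamma\,\bar x\cdot(u_1+u_2)\,(1-u_1\cdot u_2).
\]
If both tend to $-e_z$, the coefficient of $1-u_1\cdot u_2$ tends to $2\gamma>0$. As $1-u_1\cdot u_2$ is bounded, it must vanish identically, and the two solutions coincide. \qed

\subsection{Proof of Theorem \ref{th2}}\label{pf2}

1) First let $n=0$. By \eqref{window}, Lemma \ref{shadow} and (D),
\begin{equation}\label{growth}
J(t,\theta)\ge\kappa_0|\theta-\theta_*|^2\qquad(t\ge t_0+T,\ \theta\in\Theta),
\end{equation}
where $\kappa_0>0$ does not depend on $h$, $k$ or the initial state. The map $\nu$ is Lipschitz on $\Theta$, so $J(t,\theta)\ge\kappa_1|\nu(\theta)-w_*|^2$ for some $\kappa_1>0$. By convexity of the squared norm,
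\[
p[J]\ge\kappa_1|p-w_*|^2\qquad(t\ge t_0+T,\ p\in\C).
\]

Now let $|n|\le1$. A superscript $n$ marks the signals of the perturbed filter, started from the same state. Set
\[
\bar n(t)=|n(t)|+\int_{t_0}^te^{-\alpha(t-s)}|n(s)|\,ds,\qquad
N(t)=\int_{t_0}^te^{-\lambda(t-s)}\bar n(s)^2\,ds .
\]
The coefficients of both filters are bounded. Their difference obeys an exponentially stable linear system with an input bounded by $K|n|$, and the triangular structure of \eqref{filter} lets us absorb the coupling through $\eta$ by replacing $\alpha$ with $\alpha/2$ in the definition of $\bar n$. We do so. Then $|X^n-X|+|r^n-r|\le K\bar n$ on $\Theta$, whence
\[
\tfrac12J-KN\le J^n\le2J+KN\quad\text{on }\Theta .
\]
Apply \eqref{lyap} to the perturbed observer and use $|p-w|^2+|p-w_*|^2\ge U/2$. With $k_1=k\min(1,h\kappa_1/2)$, we obtain
\[
\dot U\le-k_1U+K\big(J(\theta_*)+N\big)\qquad(t\ge t_0+T).
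\]
On $[t_0,t_0+T]$ the same inequality holds without the term $-k_1U$. By Cauchy--Schwarz,
\[
\bar n(t)^2\le2|n(t)|^2+K\int_{t_0}^te^{-\alpha(t-s)/2}|n(s)|^2\,ds .
\]
Integrating and using \eqref{decay}, we bound $U$ by the right-hand side of \eqref{iss} for any $\varrho<\min(\alpha/2,\lambda,k_1)$. Item 1 follows, since $|\hat\theta-\theta_*|^2\le U$ and
\[
|\hat x_2'-x_2|\le K\sqrt U+|X(\theta_*)-x_2|+K\bar n .
\]

2) By item 1, the function $\epsilon$ of \eqref{eps} is at most $K\mathcal E_0e^{-\varrho(t-t_0)/2}$. The argument of Theorem \ref{th1} gives $\chi\to1$ with at most one exception. Since $|\hat x_2-x_2|^2=4(1-\chi)$, inequality \eqref{scal} gives exponential convergence and local exponential stability. To reach a prescribed rate, choose $\alpha,\lambda,\gamma$ large, then $h\ge2/\kappa_1$, and $k$ large.

3) Assume (D). Given a prior $(x^\circ,\theta^\circ)$, start the observer from
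\[
\eta=g_0x_2^\circ+Ax_1^\circ,\quad \xi_1=x_1^\circ,\quad \xi_3=x_3^\circ,\quad J=0,\quad w=\nu(\theta^\circ).
\]
Then $\mathcal E_0\le K(|z(t_0)|+|\theta^\circ-\theta_*|)$, so this estimator is robust by item 1. If the measurements are generated by the prior, \eqref{true} and \eqref{lyap} apply with $\theta^\circ$ in place of $\theta_*$. They give $J(\theta^\circ)\equiv0$ and $w\equiv\nu(\theta^\circ)$, so the estimator is exact.

Conversely, take an exact and robust estimator and a candidate on $I=[t_0,t_0+T]$, with $T\ge1$. Use the candidate as the prior, and feed its outputs to the estimator. These are the true measurements with the error $n=(R^Tz_1,R^Tz_3)$ on $(y_v,y_m)$. By exactness, $\hat\theta=\theta$. If $|n|\le1$ on $I$, robustness and Lemma \ref{affine} give
\[
|\tilde\theta|^2\le Ke^{-\varrho T}\big(|\tilde\theta|^2+E(I)^2\big)+KE(I)^2,
\]
with $K$ independent of $T$. Choose $T$ so that $Ke^{-\varrho T}\le1/2$. Then $|\tilde\theta|^2\le(2K+1)E(I)^2$. If instead $|n|>1$ somewhere on $I$, the uniform Lipschitz bound on $|n|$ gives a fixed positive lower bound on $E(I)$, while $\tilde\theta$ is bounded. In both cases the inequality of (D) holds. \qed

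\subsection{Proof of Theorem \ref{th3}}\label{pf3}

1) A limit motion satisfying \eqref{cycloid} has the twin
\[
\tilde b=\Omega R^Tm,\qquad \tilde c=0,\qquad z_2=e^{(\Omega t+\varphi)S(m)}e_z-e_z,
\]
as substitution in \eqref{err}--\eqref{constr} shows. Then $\Delta_\theta>0$, which by Lemma \ref{limit} implies that (D) fails.

Suppose now that (D) fails, and apply Lemma \ref{limit}, with $f=0$ and $|d|=1$. By \eqref{lim2} and continuity, $Rd=\iota m$ for a constant sign $\iota$. Thus $R^Tm$ is constant. If $\ell=0$, then \eqref{lim1} gives $\dot u=\iota\,m\times e_z\ne0$ on $(-\infty,0]$, whereas $g_0u=\iota\,m\times V$ is bounded. This is impossible, so $\ell>0$.

Set $\Omega=\iota\ell$. The vector $e_z+\ell u$ is a unit vector, has the same component along $m$ as $e_z$, and rotates about $m$ at the rate $\Omega$. It therefore equals $e^{(\Omega t+\varphi)S(m)}e_z$ for some $\varphi$. The first equation of \eqref{lim1}, multiplied by $\ell$, now gives \eqref{cycloid}. This proves both equivalences.

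Differentiating \eqref{cycloid} gives $|m\times\dot V|=g_0s_m$. Limit motions inherit any eventual Lipschitz bound on $V$, and the last claim follows.

2) In \eqref{cycloid} we have $|\Omega|\le2\beta$ and
\[
|m\times V|=\frac{2g_0s_m}{|\Omega|}\Big|\sin\frac{\Omega t+\varphi}2\Big| .
\]
So $\bar v\ge g_0s_m/\beta$, which is excluded by \eqref{sharp}. For optimality, let
\[
Q(t)=e^{2\beta tS(m)},\qquad v(t)=\frac{g_0}{2\beta}\,m\times\big(e_z-Q(t)e_z\big),
\]
so that $\sup|v|=g_0s_m/\beta$. Consider the motion $(I,v)$ with bias $-\beta m$ and the motion $(Q^T,v)$ with bias $\beta m$. Both give $y_v=v$, $y_g=-\beta m$ and $y_m=m$. They also give the same $y_a$, because $2\beta\,m\times v=g_0(Qe_z-e_z)$. Their tilts are $e_z$ and $Qe_z$, which are periodically at distance $2s_m$.

3) Suppose that (D) fails and apply Lemma \ref{limit}. If $d\ne0$, then $Rd$ is continuous, of constant norm and parallel to $m$, hence constant. If $d=0$, then $f\ne0$ and $u$ is constant. In that case $Rf=-g_0u$ is constant and orthogonal to $m$.

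4) Suppose that (D) fails. The first and third equations of \eqref{lim1}, written in the sensor frame, give
\[
2g_0\,d\cdot(v\times x_2)-2g_0\,f\cdot x_2+\ell\,|d\times v-f|^2=0
\]
along a limit motion. The last term involves only $1$, $v$ and $vv^T$. Since $(d,f)\ne0$, this is a nontrivial linear relation between the entries of $\phi$. It contradicts persistent excitation, which passes to limit motions. Finally, for $\Theta=B_\beta$, every twin satisfies $g_0z_2=R\tilde b\times V$ with $|\tilde b|\le2\beta$, so $\Delta_2\le2\beta\bar v/g_0$. \qed

\subsection{Proof of Proposition \ref{line}}\label{pfline}

Write $r_3(b_*+d)=r_3(b_*)+\Phi d$. The quadratic part of $J_3$ has the matrix
\[
G=\lambda\int_0^te^{-\lambda(t-s)}\Phi^T\Phi\,ds .
\]
By \eqref{filter}, the function $\psi=R\Phi d$ satisfies
\[
\dot\psi+\big(\alpha I+S(Rb_*)\big)\psi=Rd\times m .
\]
Let $d$ be a unit vector orthogonal to $y_m(t)$. The right-hand side has norm $1$ at time $t$ and is uniformly Lipschitz. It thus stays within $1/2$ of its value at $t$ on $[t-\tau,t]$, for a fixed $\tau>0$. Multiply the equation by a translate of a fixed smooth nonnegative function of integral one, supported in this interval, and integrate by parts. We get $1/2\le K\|\psi\|_{L^2(t-\tau,t)}$.

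Hence $d^TGd\ge\kappa_2|d|^2$ on the plane orthogonal to $y_m(t)$, for $t\ge\tau$ and some $\kappa_2>0$. The two largest eigenvalues of $G$ are then at least $\kappa_2$, and $L(t)$ is a line.

On the line through $b_*$ directed by either leading eigenvector, $J_3$ is a nonnegative parabola with leading coefficient at least $\kappa_2$. Its vertex is therefore within $(J_3(b_*)/\kappa_2)^{1/2}$ of $b_*$. So the point $b^\circ$ of $L(t)$ nearest to $b_*$ satisfies
\[
|b^\circ-b_*|^2\le2J_3(b_*)/\kappa_2,
\]
which decays exponentially by \eqref{true}. For large $t$ we have $|b^\circ|\le\beta$, and \eqref{growth} gives
\[
\kappa_0|\hat b-b_*|^2\le J(\hat b)\le J(b^\circ)\le J(b_*)+K|b^\circ-b_*| .
\]
The right-hand side decays exponentially by \eqref{decay}. So does $X(\hat b)-x_2$, since $X$ has bounded coefficients. The statement on $\hat x_2$ follows as in item 2 of Theorem \ref{th2}. \qed

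\subsection{Proof of Theorem \ref{th4}}\label{pf4}

We write \eqref{att} as a normalized linear flow, in the manner of Oja's equation \cite{Oja}. Let $\tilde R=R\hat R^T$ and $\bar x=R\hat x_2'$. Then
\[
\dot{\tilde R}=S\big(R(\hat b-b_*)+\Gamma\big)\tilde R,\qquad
\Gamma=\rho_1(\tilde Re_z)\times\bar x+\rho_2(\tilde Rm)\times m .
\]
A unit quaternion $q=(q_0,q_v)$ of $\tilde R$ satisfies $\dot q=\frac12\big(R(\hat b-b_*)+\Gamma\big)\odot q$, where vectors are regarded as pure quaternions.

The function $\rho_1\bar x\cdot\tilde Re_z+\rho_2\,m\cdot\tilde Rm$ is a quadratic form $q^THq$, with $H$ symmetric and affine in $\bar x$. For any vector $\varpi$, its derivative in the direction $\frac12\varpi\odot q$ is $\varpi\cdot\Gamma$. Its gradient on the unit sphere is therefore $2\Gamma\odot q$, which means that
\[
\Gamma\odot q=Hq-(q^THq)q .
\]
For $\bar x=e_z$ we have $q^THq=\rho_1+\rho_2-2q_v^TWq_v$, where $W=-\rho_1S^2(e_z)-\rho_2S^2(m)$ is positive definite. Left multiplication by a pure quaternion is skew-symmetric. It follows that
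\[
\dot q=Mq-(q^TMq)q,\qquad M(t)=\operatorname{diag}(0,-W)+M_1(t),
\]
where $M_1$ does not depend on $q$ and
\[
|M_1|\le K\big(|\hat b-b_*|+|\hat x_2'-x_2|\big)\to0
\]
by Theorem \ref{th1}. Thus $q=Y/|Y|$, where $\dot Y=M(t)Y$.

Let $\lambda_W>0$ be the least eigenvalue of $W$. The function $\chi=q_0^2$ satisfies the hypothesis of Lemma \ref{scalar} with $a=2\lambda_W$ and $\epsilon=2|M_1|$. So $q_0^2$ tends to $0$ or to $1$. The quantity $\frac d{dt}\log|Y|=q^TMq$ has upper limit at most $-\lambda_W$ in the first case, and tends to $0$ in the second. The initial values for which $\tilde R\not\to I$ are therefore the nonzero elements of the linear subspace
\[
\{Y(0):\ e^{\lambda_Wt/2}\,Y(t)\to0\}\subset\RR^4 .
\]
This subspace is proper, because by \eqref{scal} the solution with $q_0(t_1)=1$ has $q_0^2\to1$ if $t_1$ is large. The quaternions of $\tilde R(0)$ and $\hat R(0)$ are related by an invertible linear map, and item 1 follows.

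Under (D), Theorem \ref{th2} gives $|M_1|\le K\mathcal E_0e^{-\varrho t/2}$. Item 2 then follows from \eqref{scal}, since $1-\chi=|q_v|^2$. With the estimates of Proposition \ref{line}, $M_1$ again decays exponentially, and the same argument gives the last statement. \qed

\end{document}
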